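\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\ex}{ex}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\lVert #1\rVert}
\newcommand*{\arXiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}

\title{Exact Tur\'an densities of long odd zycles\\ and of zycles of highly divisible length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every $3$-uniform zycle $Z_\ell$ of odd length $\ell\ge3400$ has Tur\'an density
\[
\max_{0\le y\le1}\frac{6y(1-y)(2-y)}{4-y^3}=0.58912\ldots,
\]
so an iterated construction of DeBiasio and Jiang is asymptotically optimal. We also prove that finitely many zycles already form a family of Tur\'an density $1/2$. Hence $\pi(Z_\ell)=1/2$ for all multiples $\ell$ of a fixed integer. The density of a single zycle was previously known only for even lengths $\ell\ge4$ with $3\nmid\ell$.
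\end{abstract}

\section{Introduction}\label{sec:introduction}

A \emph{$3$-graph} $G$ consists of a finite vertex set $V(G)$ and a set $E(G)$ of triples of vertices, whose number is denoted by $e(G)$. For a family $\mathcal F$ of $3$-graphs, let $\ex(n,\mathcal F)$ be the largest value of $e(G)$ over the $n$-vertex $3$-graphs with no subgraph in $\mathcal F$. The limit
\[
\pi(\mathcal F)=\lim_{n\to\infty}\ex(n,\mathcal F)\Big/\binom n3
\]
is the \emph{Tur\'an density} of $\mathcal F$. We omit the braces when $\mathcal F$ has one member.

Few of these limits are known; see the survey~\cite{KeevashSurvey}. The best-known open case is Tur\'an's conjecture $\pi(K_4^{(3)})=5/9$. Among the solved cases are the Fano plane, of density $3/4$~\cite{dCF}, and long tight cycles of length not divisible by three. For the latter, Kam\v{c}ev, Letzter and Pokrovskiy~\cite{KLP} showed that an iterated construction of density $2\sqrt3-3$ is optimal.

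This paper concerns a different kind of cycle. For $\ell\ge2$, the \emph{zycle} $Z_\ell$ is built on $\ell$ disjoint pairs $P_i$, $i\in\mathbb Z_\ell$, and its edges are the triples $P_i\cup\{v\}$ with $v\in P_{i+1}$. The first zycle $Z_2$ is $K_4^{(3)}$.

DeBiasio and Jiang~\cite{DJ}, who called these $3$-graphs rings, asked for the value of $\pi(Z_\ell)$ for each $\ell$. They proved that, for every $g\ge2$,
\begin{equation}\label{eq:DJ}
\frac12\le\pi(\{Z_2,\ldots,Z_g\})\le\frac12+\frac1{g-1}.
\end{equation}
For odd $\ell$ they obtained $0.588863<\pi(Z_\ell)<0.594312$, from an iterated construction and from flag algebras. For $6\mid\ell$ they obtained $1/2\le\pi(Z_\ell)<0.512303$; see~\cite[Propositions~4.7 and~4.10]{DJ}. The codegree version of the problem is studied in~\cite{PS,WangCodegree}.

Recently Wang~\cite{Wang} deduced from a theorem of Baber and Talbot~\cite{BT} that $\pi(Z_\ell)=5/9$ for even $\ell\ge4$ with $3\nmid\ell$. Two classes of lengths remain, the odd numbers and the multiples of six. As far as we know, no density has been determined in either class. Our first result settles all but finitely many odd lengths. Put
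\begin{equation}\label{eq:alpha}
\alpha=\max_{0\le y\le1}\frac{6y(1-y)(2-y)}{4-y^3}=0.58912\ldots.
\end{equation}

\begin{theorem}\label{thm:odd}
For every odd integer $\ell\ge3400$, we have $\pi(Z_\ell)=\alpha$.
\end{theorem}

The lower bound comes from the construction of DeBiasio and Jiang, whose optimal density is slightly larger than the number recorded in~\cite{DJ}. Our contribution is the upper bound.

Wang~\cite[Conjecture~4.1]{Wang} conjectured that $\pi(Z_6)=1/2$, which is equivalent to $\pi(Z_\ell)=1/2$ for all multiples $\ell$ of six. Our second result proves this equality along an infinite arithmetic progression. It also shows that the error term in \eqref{eq:DJ} disappears at a finite stage.

\begin{theorem}\label{thm:half}
There is an integer $g$ such that $\pi(\{Z_2,\ldots,Z_g\})=1/2$. Moreover, $\pi(Z_\ell)=1/2$ for every positive multiple $\ell$ of $\operatorname{lcm}(2,\ldots,g)$.
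\end{theorem}

Neither proof uses a computer.

\paragraph{Proof outline.}
As in~\cite{DJ,Wang}, we study closed walks in a digraph on the pairs of vertices. For Theorem~\ref{thm:odd}, we colour the pairs that reach a suitable root in at most twenty steps, according to the walk length modulo a period. (Colourings of pairs also replace long cycles in~\cite{KLP}.) If the density exceeds $\alpha$, the period must be two and the coloured pairs near the root form a bipartite graph. The links of three vertices then give two incompatible inequalities.

For Theorem~\ref{thm:half}, we repeatedly delete a pair of minimum in-degree. If these in-degrees are small over the first $m$ steps, Ramsey's theorem produces a pair that reaches every pair outside a set of $O(m)$ vertices. This forces the in-degrees to be small at a finer scale as well, and the descent ends in a contradiction.

Section~\ref{sec:preliminaries} collects the common tools, Section~\ref{sec:proofs} contains the two proofs, and Section~\ref{sec:conclusion} describes what remains open.

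\section{Homomorphisms and the pair digraph}\label{sec:preliminaries}

A \emph{homomorphism} $F\to G$ is a vertex map that takes edges to edges. The \emph{blow-up} $G(t)$ has $t$ clones of each vertex of $G$, and three clones form an edge when their originals do. Thus $F\to G$ implies $F\subseteq G(|V(F)|)$. We need the following theorem of Brown and Simonovits~\cite{BS}; see also~\cite[Theorem~7]{BT}.

\begin{theorem}\label{thm:blowup}
Replacing each member of a finite family of $3$-graphs by a blow-up does not change the Tur\'an density of the family.
\end{theorem}

We write $uv$ for the pair $\{u,v\}$. For a pair $P$, let $N(P)$ be the set of vertices that extend $P$ to an edge of $G$. The \emph{link} of a vertex $v$ is the graph $L(v)=\{P:v\in N(P)\}$. The \emph{pair digraph} $D(G)$, introduced in~\cite{DJ}, has the pairs as vertices and an arc $P\to Q$ whenever $Q\subseteq N(P)$. It has no loops, and its $2$-cycles are the copies of $K_4^{(3)}$ with their vertices paired up. Directly from the definitions, $Z_\ell\to G$ if and only if $D(G)$ has a closed walk of length $\ell$; see~\cite[Lemma~2.3]{Wang}.

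\begin{lemma}\label{lem:transfer}
Let $\Lambda$ be a finite nonempty set of integers at least two, and suppose that $\pi(\{Z_\ell:\ell\in\Lambda\})>c$. Then there is a $3$-graph $G$ with $6e(G)>c|V(G)|^3$ such that $D(G)$ has no closed walk with length in $\Lambda$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the finite family of all homomorphic images of these zycles. A large blow-up of any member of $\mathcal F$ contains one of the zycles, so $\pi(\mathcal F)>c$ by Theorem~\ref{thm:blowup}. Take a large extremal $\mathcal F$-free $3$-graph.
\end{proof}

The in-neighbours of a pair $uv$ form the graph
\[
I(uv)=L(u)\cap L(v).
\]
For a graph $T$, let $T(a)$ denote the neighbourhood of a vertex $a$. Fix a pair $uv$ and put $T=I(uv)$. We call $z$ a \emph{$u$-pivot} of $uv$ if there are vertices $a,z'$ with $z,z'\in T(a)$ and $zz'\in L(u)$. In that case $z'$ is a $u$-pivot too, and
\begin{equation}\label{eq:pivot}
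az\to uv,\qquad uz\to az'\to uv.
\end{equation}
Let $\Pi_u$ and $\Pi_v$ be the sets of $u$-pivots and $v$-pivots of $uv$. By definition,
\begin{equation}\label{eq:pivot-cover}
\text{each edge of $L(u)\cup L(v)$ inside a set $T(a)$ lies inside $\Pi_u$ or $\Pi_v$.}
\end{equation}

Let $w$ be a probability measure on the vertices. Two independent samples from $w$ form a pair, or a \emph{loop} if they coincide. The \emph{weight} $\wt F$ of a set $F$ of pairs and loops is the probability that they form a member of $F$. A loop $P$ has $N(P)=\emptyset$ and lies in no link. We use the theorem of Motzkin and Straus~\cite{MS} in the following form.

\begin{theorem}\label{thm:MS}
Every $K_k$-free graph $F$ on a vertex set $U$ satisfies $\wt F\le\bigl(1-\frac1{k-1}\bigr)w(U)^2$.
\end{theorem}

The next statement is a weighted form of a lemma of F\"uredi~\cite{Furedi}.

\begin{lemma}\label{lem:square}
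For a graph $T$, let $T^*$ be the set of pairs and loops that lie inside some $T(a)$. Then $\wt{T^*}\ge\wt T$.
\end{lemma}

\begin{proof}
We may assume that $w$ is positive. Put $d(z)=w(T(z))$. The $T^*$-neighbourhood of $z$ contains $T(a)$ for each $a\in T(z)$, so its measure is at least the average of $d(a)$ over $T(z)$. Hence $\wt{T^*}\ge\sum w(z)w(a)\,d(a)/d(z)$, summed over the ordered edges $(z,a)$ of $T$. Now use $d(a)/d(z)+d(z)/d(a)\ge2$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Odd lengths}\label{sec:odd}

Let $y_*\in(0,1)$ attain the maximum in \eqref{eq:alpha}, and put $x_*=1-y_*$. For $x,y\ge0$ we have $3x^2y+\frac32xy^2+\frac\alpha4y^3\le\alpha(x+y)^3$, with equality at $(x_*,y_*)$. Comparing partial derivatives there gives
\begin{equation}\label{eq:stationary}
2x_*y_*+\tfrac12y_*^2=\alpha=x_*^2+x_*y_*+\tfrac\alpha4y_*^2 .
\end{equation}
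Eliminating $\alpha$ shows that $y_*$ is a root of $3y^4-4y^3-12y^2+24y-8$. This polynomial increases on $[0,1]$ and changes sign between $0.439$ and $0.44$. Using \eqref{eq:stationary}, and \eqref{eq:alpha} at $y=0.44$, we get
\[
0.439<y_*<0.44,\qquad 0.589<\alpha<0.59 .
\]

We begin with the construction from~\cite{DJ}.

\begin{lemma}\label{lem:lower}
For every odd $\ell\ge3$, we have $\pi(Z_\ell)\ge\alpha$.
\end{lemma}

\begin{proof}
Split the vertices into $X,Y_1,Y_2$ in proportions $x_*,y_*/2,y_*/2$. Take all triples of types $XXY_1$, $XXY_2$ and $XY_1Y_2$, and repeat the construction inside $Y_1$ and inside $Y_2$. The limiting density $d$ satisfies $d=3x_*^2y_*+\frac32x_*y_*^2+\frac d4y_*^3$, so $d=\alpha$.

A walk in the pair digraph that reaches a pair inside $Y_i$ stays inside $Y_i$. Apart from arcs to such pairs, type $XX$ leads only to $Y_1Y_2$, type $Y_1Y_2$ only to $XX$, and type $XY_i$ only to $XY_{3-i}$ or $XX$. A closed walk therefore lies inside one $Y_i$ or alternates between two types. By induction its length is even.
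\end{proof}

For the rest of this subsection, suppose for a contradiction that $\pi(Z_\ell)>\alpha$ for some $\ell\ge3400$. Take $G$ from Lemma~\ref{lem:transfer}. Choose $w$ to maximize the probability $\lambda$ that three independent samples form an edge, and delete the vertices of measure zero. Then $\lambda>\alpha$. By Lagrange multipliers, $\wt{L(v)}=\lambda$ for every vertex $v$. So for any vertices $v_1,\ldots,v_k$, not necessarily distinct, the random pair or loop $P$ satisfies
\begin{equation}\label{eq:count}
\mathbb E\,\bigl|\{i:v_i\in N(P)\}\bigr|=k\lambda .
\end{equation}
Put $\eps=2\lambda-1>0.178$, and let $M(uv)$ be the set of pairs and loops outside $L(u)\cup L(v)$. Inclusion--exclusion gives
\begin{equation}\label{eq:excess}
\wt{I(uv)}-\wt{M(uv)}=\eps\qquad\text{for every pair }uv.
\end{equation}

We first choose the root. The sampling step in the proof is taken from~\cite[Lemma~2.1]{WangCodegree}.

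\begin{lemma}\label{lem:root}
There are a pair $Q$ and an integer $p\ge2$ such that, for each pair $P$, all walks of length at most $20$ from $P$ to $Q$ have the same length modulo $p$.
\end{lemma}

\begin{proof}
Sample nine pairs or loops independently, and let $H$ be the set of pairs obtained. By \eqref{eq:excess}, the pairs with no in-neighbour in $H$ have expected weight at most $(1-\eps)^9<0.172<\eps$. Fix an $H$ for which this weight is below $\eps$. By \eqref{eq:excess} again, every pair is the end of a walk of length two starting in $H$.

Draw an arc from one member of $H$ to another if $D(G)$ has a walk of length at most $22$ from the first to the second. Let $H'$ be a strong component of this digraph that no arc enters from outside. Each member of $H'$ is reached in two steps of $D(G)$ from a member of $H'$. So some $Q\in H'$ lies on a closed walk of $D(G)$ of length $c\le18$.

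Let $p$ be the greatest common divisor of the lengths, up to $198$, of closed walks through $Q$. If $p=1$, then every residue modulo $c$ is represented by a sum of at most $17$ of these lengths. As $\ell\ge17\cdot198$, concatenation gives a closed walk of length $\ell$, which is excluded. Hence $p\ge2$.

Suppose that $P$ has walks of lengths $i,j\le20$ to $Q$. Some $Q'\in H$ reaches $P$ in two steps, and then $Q'\in H'$. Thus $Q$ has a walk to $Q'$ of some length $h\le8\cdot22$. Both $h+2+i$ and $h+2+j$ are lengths of closed walks through $Q$ and are at most $198$, so $p\mid i-j$.
\end{proof}

For $0\le j\le20$, let $S_j$ be the graph formed by the pairs that have a walk of length at most $j$ to $Q$. Colour each such pair by that length modulo $p$. For $j<20$ we have the basic rule
\begin{equation}\label{eq:rule}
\begin{gathered}
\text{if $N(P)$ contains an edge of $S_j$ of colour $c$,}\\
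\text{then $P$ is an edge of $S_{j+1}$ of colour $c+1$.}
\end{gathered}
\end{equation}
By \eqref{eq:excess}, colour $j$ has weight at least $\eps$ in $S_j$ for $1\le j\le20$. Define $\kappa_k=(0.589k-1)/(k-1)$. These numbers increase with $k$, and
\[
\kappa_3=0.3835,\quad \kappa_4=0.452,\quad \kappa_6=0.5068,\quad \kappa_{10}>0.543,\quad \kappa_{14}>0.557 .
\]

\begin{lemma}\label{lem:clique}
Let $K$ be a clique of order $k\ge3$ in $S_j$, where $j<20$. Then either some colour has weight at least $\kappa_k$ in $S_{j+1}$, or $\wt{S_{j+1}}\ge2\kappa_k$. If $K$ is monochromatic of colour $c$, then colour $c+1$ has weight at least $\kappa_k$ in $S_{j+1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:rule}, each $N(P)\cap K$ is a monochromatic clique, and it has at most one vertex if $P\notin S_{j+1}$. Let a largest monochromatic clique in $K$ have order $a$ and colour $c$. By \eqref{eq:count}, $a>k/2$, so $a-1\ge k-a$. Cliques of other colours in $K$ have order at most $k-a+1$. Let $\sigma$ be the weight of colour $c+1$ in $S_{j+1}$, and put $\tau=\wt{S_{j+1}}-\sigma$. Then \eqref{eq:count} gives
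\[
k\lambda-1\le\sigma(a-1)+\tau(k-a)\le(k-1)\max\Bigl\{\sigma,\frac{\sigma+\tau}2\Bigr\}.
\]
Both assertions follow, the second by taking $a=k$.
\end{proof}

\begin{lemma}\label{lem:period}
We have $p=2$, and one colour has weight less than $0.356$ in $S_{13}$.
\end{lemma}

\begin{proof}
Suppose not. If $p\ge3$, then three colours have weight at least $\eps$ in $S_3$. So, whatever $p$ is, $\wt{S_{13}}>1/2$, and removing any one colour from $S_{13}$ leaves weight at least $0.356$. By Lemma~\ref{lem:clique}, a clique of order $k\ge3$ in $S_j$, with $13\le j<20$, now forces $\wt{S_{j+1}}\ge\kappa_k+0.356$.

We apply this and Theorem~\ref{thm:MS} alternately. A triangle in $S_{13}$ gives $\wt{S_{14}}>2/3$. A $K_4$ in $S_{14}$ gives $\wt{S_{15}}>4/5$. Hence $S_{15}$ contains $K_6$. As $2\kappa_6>1$, some colour $c$ has weight at least $\kappa_6>1/2$ in $S_{16}$. That colour contains a triangle, so colour $c+1$ has weight at least $\kappa_3$ in $S_{17}$. Since $\kappa_6+\kappa_3+\eps>1$, we must have $p=2$.

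Now $\wt{S_{17}}\ge\kappa_6+\kappa_3>8/9$, so $S_{17}$ contains $K_{10}$. Only colour $c$ can have weight above $1/2$, so it has weight at least $\kappa_{10}$ in $S_{18}$. Then $\wt{S_{18}}>12/13$, and in the same way colour $c$ has weight at least $\kappa_{14}$ in $S_{19}$. In particular $\wt{S_{19}}>0.94$. Also $S_{19}$ has no $K_4$ of colour $c$, because $\kappa_{14}+\kappa_4>1$.

If $P$ is an edge of $S_{20}$ of colour $c$, then $N(P)$ contains no edge of $S_{19}$ of colour $c$, so $w(N(P))\le\sqrt{0.443}<0.666$. For any other $P$, all edges of $S_{19}$ inside $N(P)$ have colour $c$ and hence form a $K_4$-free graph. Then $w(N(P))^2/3\le0.06$, so $w(N(P))<0.425$. The second case has probability at least $\kappa_3$. Therefore
\[
\lambda=\mathbb E\,w(N(P))\le0.6165\cdot0.666+0.3835\cdot0.425<0.58,
\]
a contradiction.
\end{proof}

From now on the two colours are called red and blue. We describe a walk in the graph $S_j$ by the word in $R,B$ that lists its edge colours.

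\begin{lemma}\label{lem:alternating}
The graph $S_{11}$ is triangle-free and has no walk $BRB$ or $RBR$.
\end{lemma}

\begin{proof}
For a walk $BRB$ in $S_j$, rule \eqref{eq:rule} lets $N(P)$ contain at most three of the four positions if $P$ is a red edge of $S_{j+1}$, and at most two otherwise. By \eqref{eq:count}, red then has weight at least $4\lambda-2>0.356$ in $S_{j+1}$. By Lemma~\ref{lem:clique}, a blue triangle in $S_j$ also forces this weight above $0.356$. The same holds with the colours exchanged. A triangle with both colours contains a walk $BRB$ or $RBR$. So it suffices to show that both colours have weight below $0.356$ in $S_{12}$.

By Lemma~\ref{lem:period}, we may assume that red has weight below $0.356$ in $S_{13}$. Then $S_{12}$ has no blue triangle and no walk $BRB$. Suppose that the blue graph of $S_{12}$ has weight $\beta\ge0.356$. Let $U$ be its set of non-isolated vertices, put $\eta=1-w(U)$, and let $\Delta\ge\beta$ be the largest measure of a blue neighbourhood. Such a neighbourhood spans no blue edge, so
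\begin{equation}\label{eq:blue}
\beta\le2\Delta(1-\eta-\Delta)\le(1-\eta)^2/2 .
\end{equation}
Hence $\eta<0.16$ and $\Delta\ge2\eta$.

Take a blue edge $uv\in S_2$. The graph $T=I(uv)$ is red, so each of its edges has an end outside $U$. Choose $a$ to maximize $m=w(T(a))$. Then $\wt T\le2\eta m$. By \eqref{eq:pivot}, the sets $\Pi_u$ and $\Pi_v$ lie in the blue neighbourhoods of $u$ and $v$. They are therefore disjoint and have measure at most $\Delta$. By \eqref{eq:pivot-cover}, $\wt{M(uv)}\ge m^2-\Delta m$. Now \eqref{eq:excess} and $\Delta\ge2\eta$ give
\[
\eps\le2\eta m-\max\{0,m^2-\Delta m\}\le2\eta\Delta .
\]
By \eqref{eq:blue}, $\beta\le2\Delta(1-\Delta)-\eps\le1/2-\eps<0.356$, a contradiction.
\end{proof}

A \emph{cherry} is a path $v_1uv_2$ with $uv_1$ red and $uv_2$ blue. For $i=1,2$, let $Y_i$ be the set of vertices that occur as $v_i$ in a cherry of $S_{10}$. Put $Y=Y_1\cup Y_2$ and $X=V(G)\setminus Y$, and write $x,y,y_i$ for the measures of $X,Y,Y_i$.

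\begin{lemma}\label{lem:partition}
The sets $Y_1,Y_2$ are disjoint, and $S_2$ contains a cherry. In $S_8$, every red edge joins $X$ to $Y_1$ and every blue edge joins $X$ to $Y_2$. If $v\in Y$ lies on an edge of $S_4$, then $w(S_6(v))\ge\sqrt\eps$.
\end{lemma}

\begin{proof}
Each colour of $S_2$ is triangle-free and has weight above $1/8$. By Theorem~\ref{thm:MS}, its edges cover a set of measure above $1/2$. The two sets meet, which gives a cherry.

By Lemma~\ref{lem:alternating}, all edges of $S_{10}$ at $Y_1$ are red and all those at $Y_2$ are blue. So $Y_1\cap Y_2=\emptyset$, and an edge of $S_{10}$ inside $Y$ would extend to a walk $BRRRB$ or $RBBBR$. By \eqref{eq:rule}, $N(P)$ contains at most four of the six positions of such a walk, and at most three if $P\notin S_{11}$. This gives $6\lambda\le3+\wt{S_{11}}\le3.5$, which is false. Hence $Y$ is independent in $S_{10}$.

Let $uv\in S_8$. By \eqref{eq:excess}, Lemma~\ref{lem:square} and \eqref{eq:pivot-cover},
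\[
\eps\le\wt{I(uv)^*}-\wt{M(uv)}\le w(\Pi_u)^2+w(\Pi_v)^2 .
\]
If $z\in\Pi_u$, then \eqref{eq:pivot} gives a path $uza$ in $S_{10}$ with both colours, so $u\in Y$. The same holds for $v$. Thus exactly one end of $uv$ lies in $Y$, say $v$. Then $\Pi_u=\emptyset$ and $w(\Pi_v)\ge\sqrt\eps$. If $uv\in S_4$, then $\Pi_v\subseteq S_6(v)$ by \eqref{eq:pivot}.
\end{proof}

We next estimate the links of a cherry $v_1uv_2$ in $S_6$. Here $u\in X$ and $v_i\in Y_i$. The graph $T_i=I(uv_{3-i})\subseteq S_7$ lies between $X$ and $Y_i$. Define $t_i\le y_i$ by $\wt{T_i}=2xt_i$, and put $t=(t_1+t_2)/2$. Let $C_i$ be the set of members of $M(uv_{3-i})$ inside $Y_i$.

\begin{lemma}\label{lem:cherry}
Every cherry in $S_6$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $b,b'\in Y_i$ and $T_i(b)\cap S_7(b')\ne\emptyset$, then $bb'\in C_i$.
\item $1-\lambda\ge(2xt/y)^2+\wt{C_1}+\wt{C_2}$.
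\item $y_1,y_2<0.27$, $x<0.74$ and $t\ge0.145$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $a\in T_i(b)\cap S_7(b')$. If $bb'\in L(z)$ with $z\in\{u,v_{3-i}\}$, then $zb\to ab'$. So $zb$ is an edge of $S_8$ whose colour differs from that of $ab'$. Both edges meet $Y_i$, contrary to Lemma~\ref{lem:partition}.

(b) By averaging, there are $i$ and $b\in Y_i$ with $w(T_i(b))\ge2xt/y$. If $a,a'\in T_i(b)$ and $aa'\in L(u)$, then $ua\to a'b$, so $ua$ is an edge of $S_8$ inside $X$. This is impossible. Hence $L(u)$ misses all pairs inside $T_i(b)\subseteq X$, as well as $C_1$ and $C_2$.

(c) Some $a\in X$ has $w(T_i(a))\ge t_i$, so $\wt{C_i}\ge t_i^2$ by (a). Now \eqref{eq:excess} gives $\eps\le2xt_i-t_i^2$. Hence $x+t_i\ge(\eps/t_i+3t_i)/2\ge\sqrt{3\eps}>0.73$, and so $y_{3-i}<0.27$. Averaging over $i$ gives
\[
\eps\le2xt-t^2\le2t-5t^2 ,
\]
because $x\le1-2t$. Thus $t>0.13$ and $x<0.74$. If $t<0.145$, then $x\ge(\eps+t^2)/(2t)>0.686$, so $y<0.314$. Since $2xt\ge\eps+t^2>0.1949$, part (b) would give
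\[
1-\lambda>(0.1949/0.314)^2+2(0.13)^2>0.419,
\]
which is false.
\end{proof}

\begin{lemma}\label{lem:degree}
Every $v\in Y$ satisfies $w(S_6(v))\ge\sqrt\eps$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:partition}, it is enough to show that $v$ lies on an edge of $S_4$. Suppose that it does not. Take a cherry in $S_2$, so that $T_1\cup T_2\subseteq S_3$. By \eqref{eq:rule}, every set $N(vz)$ is independent in $T_1\cup T_2$.

Give each edge $ab$ of $T_1\cup T_2$ the mass $w(a)w(b)/\max\{x,y\}$. The total mass is $m=2xt/\max\{x,y\}$. By Lemma~\ref{lem:cherry}(c), $m\ge\min\{2t,\eps/0.54\}\ge0.29$. Let $\mu(z)$ be the mass of the edges at $z$. Then $\mu\le w$, the total of $\mu$ is $2m\le1$, and $\mu(N(vz))\le m$ for every $z$. Let $A$ be the adjacency form of $L(v)$, and put $w'=w-\mu$. Then
\[
\lambda=A(w',w')+A(w',\mu)+A(w,\mu)\le(1-2m)^2+(1-2m)m+m .
\]
The right side is $1-2m+2m^2\le0.5882$, a contradiction.
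\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
In view of Lemma~\ref{lem:lower}, it remains to reach a contradiction from $\lambda>\alpha$. Conditioning $w$ on $Y_i$ cannot raise the edge probability above $\lambda$. So there is $v_i\in Y_i$ whose link has weight at most $\lambda y_i^2$ inside $Y_i$. The sets $S_6(v_1),S_6(v_2)\subseteq X$ meet, because $2\sqrt\eps>0.74>x$. Fix a resulting cherry $v_1uv_2$ in $S_6$, and put
\[
q=x(y-2t)\ge0,\qquad \delta=\sum_{i=1}^2\bigl(y_i^2-\wt{C_i}\bigr).
\]

We first bound $\delta$ in terms of $q$. Call $b\in Y_i$ \emph{poor} if $w(X\setminus T_i(b))\ge\sqrt\eps$, and let $z_i\le y_i$ be the measure of the poor vertices in $Y_i$. Since $\sum_{b\in Y_i}w(b)\,w(X\setminus T_i(b))=x(y_i-t_i)$, we have $z_1+z_2\le q/\sqrt\eps$. If $b,b'\in Y_i$ and $bb'\notin C_i$, then both vertices are poor, by Lemmas~\ref{lem:cherry}(a) and~\ref{lem:degree}. Using $y_i<0.27$, we obtain
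\begin{equation}\label{eq:delta}
\delta\le z_1^2+z_2^2\le\min\{0.65q,\ q^2/\eps\}.
\end{equation}

The set $M(uv_i)$ contains $C_{3-i}$ and $C_i\setminus L(v_i)$. So \eqref{eq:excess} gives
\[
\eps\le2xt_{3-i}-\wt{C_1}-\wt{C_2}+\lambda y_i^2 .
\]
Average over $i$ and use $y_1^2+y_2^2\ge y^2/2$ to get $\eps\le xy-q-(2-\lambda)y^2/4+\delta$. As $\lambda>\alpha$, this implies
\begin{equation}\label{eq:f}
f(y):=y(1-y)-\frac{2-\alpha}4y^2-(2\alpha-1)>q-\delta .
\end{equation}
Next, $(2xt/y)^2=(x-q/y)^2\ge x^2-2xq/y$, so Lemma~\ref{lem:cherry}(b) gives
\begin{equation}\label{eq:h}
h(y):=(1-y)^2+\frac{y^2}2-(1-\alpha)<\frac{2xq}y+\delta .
\end{equation}

By \eqref{eq:stationary}, both quadratics vanish at $y_*$. They factor as
\[
f(y)=c\,(y_*-y)(y-y_0),\qquad h(y)=(y_*-y)\bigl(2-\tfrac32(y+y_*)\bigr),
\]
where $c=(6-\alpha)/4<1.36$ and $y_0=1/c-y_*\in(0.29,0.31)$. By \eqref{eq:delta} and \eqref{eq:f}, $f(y)>0.35q\ge0$. Hence $y_0<y<y_*$ and $0.35q<1.36(0.15)^2/4$, so $q<0.022$. Now \eqref{eq:delta} improves to $\delta\le q/8$, and \eqref{eq:f} gives $q<\frac87f(y)$. Substituting in \eqref{eq:h}, we find
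\[
0.68(y_*-y)\le h(y)<\frac17\Bigl(\frac{16}y-15\Bigr)f(y)
\le\frac{1.36}7\Bigl(\frac{16}y-15\Bigr)(y_*-y)(y-0.29).
\]
Thus $(16/y-15)(y-0.29)>3.5$. But this function increases on $[0.29,0.44]$ and is less than $3.21$ at $0.44$. This contradiction completes the proof.
\end{proof}

\subsection{Highly divisible lengths}\label{sec:half}

In this subsection there are no weights, and $|\cdot|$ denotes cardinality. The upper bound in \eqref{eq:DJ} rests on the fact that large minimum in-degree forces a short cycle~\cite{CS}. We need a simple local version.

\begin{lemma}\label{lem:ball}
Suppose that a finite digraph has minimum in-degree $d$ and no closed walk of length at most $2r$. Then each vertex can be reached within $r$ steps from at least $rd/2$ vertices.
\end{lemma}

\begin{proof}
Assume $d\ge1$. Let $B_j(P)$ be the set of vertices with a walk of length between $1$ and $j$ to $P$. We show that $|B_j(P)|\ge jd/2$ by induction on $j\le r$, the case $j=0$ being trivial. No two vertices reach each other within $r$ steps. So some $P'\in B_1(P)$ is such that $B_{j-1}(P')$ contains at most half of $B_1(P)$. Now use $B_j(P)\supseteq B_1(P)\cup B_{j-1}(P')$.
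\end{proof}

Say that a pair $Q$ \emph{splits} a pair $P$ if exactly one vertex of $Q$ lies in $N(P)$. By Ramsey's theorem, fix $k$ such that every colouring of the edges of $K_{k-2}$ with $256$ colours has a monochromatic $K_5$.

A \emph{ladder} in $G$ is a sequence of disjoint pairs $a_1b_1,\ldots,a_kb_k$, called \emph{rungs}, with the following property. A triple meeting three rungs is an edge exactly when its two earliest vertices carry different letters. This is the edge pattern of the construction behind the lower bound in \eqref{eq:DJ}. A \emph{cross pair} is a pair meeting two rungs.

Let $z$ be a vertex outside the ladder. Its \emph{pattern} on rungs $i<j$ is the subset of $\{aa,ab,ba,bb\}$ recording which of $a_ia_j$, $a_ib_j$, $b_ia_j$, $b_ib_j$ lie in $L(z)$. We call $z$ \emph{uniform} on a set of rungs if it has the same pattern on every two of them. We call $z$ \emph{good} if its pattern is $\{ab,ba\}$ whenever it is uniform on five rungs. By the choice of $k$, any two vertices outside the ladder are simultaneously uniform on five of the last $k-2$ rungs.

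\begin{lemma}\label{lem:ladder}
Suppose that $D(G)$ has no closed walk of length two or three. Then every ladder has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item No vertex is uniform on five rungs with a pattern containing both $aa$ and $bb$.
\item If two vertices $z,z'$ are uniform on the same five rungs, both with pattern $\{aa,ab\}$ or both with pattern $\{ba,bb\}$, then one of these rungs does not split $zz'$.
\item The pair $a_1b_2$ has a walk of length two to every pair of good vertices.
\item Suppose that $uv$ is disjoint from the ladder and splits every cross pair. Then for each good $z\ne u$, some cross pair is an in-neighbour of $uz$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (b), renumber the five rungs as $1,\ldots,5$.

(a) Such a vertex $z$ would give $za_1\to a_4a_5\to b_2b_3\to za_1$.

(b) By symmetry, assume that the pattern contains $aa$. Then $N(zz')$ contains at most one of $a_1,\ldots,a_5$, since $G$ has no $K_4^{(3)}$. If all five rungs split $zz'$, there are $3\le i<j\le5$ with $zz'\to b_ib_j\to a_1a_2\to zz'$, a contradiction.

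(c) Two good vertices both have pattern $\{ab,ba\}$ on some rungs $3\le i<j$. So they lie in $N(a_ib_j)$, and $a_1b_2\to a_ib_j$.

(d) Take five rungs on which $u$ and $z$ are uniform. There $z$ has pattern $\{ab,ba\}$, and the patterns of $u$ and $v$ are complementary. We are done if the pattern of $u$ contains $ab$ or $ba$. Otherwise the pattern of $v$ contains both. It then contains neither $aa$ nor $bb$, or else $v$ would form a $K_4^{(3)}$ with an edge of type $baa$ or $abb$. So $u$ contradicts (a).
\end{proof}

We now fix three more absolute constants. Let $K$ be such that every colouring of the triples of a $K$-set with $256$ colours has a monochromatic $k$-set, and put
\[
\theta=\frac1{20K^3},\qquad C=10K+6\binom k5 .
\]

Let $r\ge5$. Suppose that some $3$-graph $G$ on $n$ vertices has $e(G)>n^3/12$ and no closed walk of length at most $2r$ in $D(G)$. Choose it with $n$ minimal, and note that $n\ge6$. Our aim is to bound $r$ by an absolute constant.

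By minimality, every vertex has degree greater than $(n^3-(n-1)^3)/12>\frac12\binom n2$. Hence, for every pair $uv$,
\begin{equation}\label{eq:neither}
\text{fewer than $|I(uv)|$ pairs lie outside $L(u)\cup L(v)$.}
\end{equation}

Put $G_1=G$. For $1\le i\le n/4$, let $Q_i$ be a pair of minimum in-degree in $D(G_i)$, let $d_i$ be that in-degree, and obtain $G_{i+1}$ by deleting the two vertices of $Q_i$. Let $E_i$ be the set of pairs in $V(G_{i+1})$ that $Q_i$ does not split. Exactly $d_i$ of these lie in both links of the vertices of $Q_i$. So, with $n_i=|V(G_i)|$,
\begin{align*}
e(G_i)-e(G_{i+1})&\le(n_i-2)+\binom{n_i-2}2+2d_i-|E_i|\\
&\le\frac{n_i^3-(n_i-2)^3}{12}+2d_i-|E_i|.
\end{align*}
Summing over $i\le m$ and using minimality gives $\sum_{i\le m}|E_i|\le2\sum_{i\le m}d_i$.

By \eqref{eq:neither}, $d_1\ge1$. So there is a largest integer $s\in[1,n/4]$ with
\begin{equation}\label{eq:s}
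\sum_{i\le s}d_i>\theta s^3 .
\end{equation}
Its maximality implies that
\begin{equation}\label{eq:errors}
\sum_{i\le m}|E_i|\le2\theta m^3\qquad\text{whenever }s<m\le n/4 .
\end{equation}
This yields a ladder at every scale above $s$.

\begin{lemma}\label{lem:find}
Let $m\ge C$ be an integer with $s<m\le n/4$. Let $F$ be a set of at most $m/C$ vertices, and let $E$ be a set of at most $\theta m^2$ pairs. Then there is a ladder disjoint from $F$, with no cross pair in $E$, for which all but at most $Cm$ vertices are good.
\end{lemma}

\begin{proof}
Choose a uniformly random $K$-subset $J$ of $\{1,\ldots,m\}$. It contains any $h$ given indices with probability at most $(K/m)^h$. Call $z\in V(G_{m+1})$ \emph{spoiled} if $zy\in E_i$ for some $i<j$ in $J$ and some $y\in Q_j$. Consider the following conditions.
\begin{enumerate}[label=(\roman*)]
\item No $Q_i$ with $i\in J$ meets $F$.
\item No member of $E$ meets both $Q_i$ and $Q_j$, for $i<j$ in $J$.
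\item No member of $E_i$ meets both $Q_j$ and $Q_l$, for $i<j<l$ in $J$.
\item At most $m$ vertices are spoiled.
\item $\sum_{i\in J}|E_i|\le m^2$.
\end{enumerate}
By \eqref{eq:errors} and Markov's inequality, they fail with probabilities at most $K/C$, $\theta K^2$, $2\theta K^3$, $2\theta K^2$ and $2\theta K$, respectively. Each bound is at most $1/10$, so we can fix a $J$ satisfying all five.

Label the vertices of each chosen pair by $a$ and $b$. Colour each triple of chosen pairs by the set of words in $\{a,b\}^3$ that give edges, reading in increasing order of index. Pass to $k$ pairs on which this set of words is constant. By (iii), changing the first letter of a word exchanges edges and non-edges. As $G$ has no $K_4^{(3)}$, the words $aaa$ and $bbb$ are non-edges, so $baa$ and $abb$ are edges. If $aab$ were an edge, four vertices spelling $aabb$ would form a $K_4^{(3)}$. So $aab$, and symmetrically $bba$, is a non-edge, while $bab$ and $aba$ are edges. The $k$ pairs therefore form a ladder.

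Let $z\in V(G_{m+1})$ be neither spoiled nor good. It is uniform on some five rungs with a pattern other than $\{ab,ba\}$. Since $z$ is not spoiled, this pattern contains exactly one of $aa,ba$ and exactly one of $ab,bb$. By Lemma~\ref{lem:ladder}(a), it is $\{aa,ab\}$ or $\{ba,bb\}$. Sort these vertices into $2\binom k5$ classes according to the rungs and the pattern. By Lemma~\ref{lem:ladder}(b) and (v), each class contains at most $m^2$ pairs, and hence at most $3m$ vertices. In total, at most $2m+m+6\binom k5m\le Cm$ vertices are not good.
\end{proof}

The next lemma is the main step. All constants implicit in $O(\cdot)$ are absolute; in particular they do not depend on $r$.

\begin{lemma}\label{lem:few}
There is a pair $P\subseteq V(G_{s+1})$ that can be reached within $r$ steps in $D(G)$ from only $O(s^2)$ pairs.
\end{lemma}

\begin{proof}
If $n<8Cs$, any pair in $V(G_{s+1})$ will do. Otherwise apply Lemma~\ref{lem:find} with $m=2Cs$, $F=Q_1\cup\cdots\cup Q_s$ and $E=\emptyset$. Let $P=a_1b_2$ in the resulting ladder, and let $W$ be the set of vertices that are not good for it. Then $|W|=O(s)$. By Lemma~\ref{lem:ladder}(c), $P$ reaches every pair disjoint from $W$ in two steps.

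Let $A_j$ be the graph of pairs with a walk of length at most $j$ to $P$. There is no closed walk of length at most $r+5$, so
\begin{equation}\label{eq:cover}
\text{every pair in $A_{r+3}$ meets $W$.}
\end{equation}

We claim that, for every pair $uv$,
\begin{equation}\label{eq:degree}
|A_{r+2}(u)|=O\bigl(s+\sqrt{|I(uv)|}\bigr).
\end{equation}
Let $E$ be the set of pairs not split by $uv$. By \eqref{eq:neither}, $|E|\le2|I(uv)|$. Let $m$ be the least integer with $m>s$, $m\ge C(|W|+2)$ and $\theta m^2\ge|E|$. Then $m=O(s+\sqrt{|I(uv)|})$, so \eqref{eq:degree} is trivial if $m>n/4$. Otherwise Lemma~\ref{lem:find}, with $F=W\cup\{u,v\}$, gives a second ladder. If $z\ne u$ is good for this ladder, then by Lemma~\ref{lem:ladder}(d) the pair $uz$ has an in-neighbour disjoint from $W$. By \eqref{eq:cover}, $uz\notin A_{r+2}$. Hence $|A_{r+2}(u)|\le Cm$, which proves \eqref{eq:degree}.

Now let $uv\in A_r$, and put $T=I(uv)$ and $t=|T|$. By \eqref{eq:cover}, some $a\in W$ has $|T(a)|\ge t/|W|$. By \eqref{eq:pivot}, we have $\Pi_u\subseteq A_{r+2}(u)$ and $\Pi_v\subseteq A_{r+2}(v)$. So both pivot sets have size $O(s+\sqrt t)$. By \eqref{eq:pivot-cover}, no pair inside $T(a)\setminus(\Pi_u\cup\Pi_v)$ lies in $L(u)\cup L(v)$. By \eqref{eq:neither}, this set has size $O(\sqrt t)$. It follows that $t=O(s(s+\sqrt t))$, that is, $t=O(s^2)$.

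Applying \eqref{eq:degree} once more shows that $A_r$ has maximum degree $O(s)$. All its edges meet $W$, so $|A_r|=O(s^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Take $P$ from Lemma~\ref{lem:few}. For each $i\le s$, it is a vertex of the subdigraph $D(G_i)$ of $D(G)$, which has minimum in-degree $d_i$. Lemma~\ref{lem:ball} gives $d_i=O(s^2/r)$. By \eqref{eq:s}, $\theta s^3=O(s^3/r)$, so $r$ is bounded by an absolute constant.

Fix $r\ge5$ larger than this constant, and put $g=2r$. We have shown that $D(G)$ has a closed walk of length at most $g$ whenever $6e(G)>|V(G)|^3/2$. Repeating this walk gives a closed walk of every length $\ell$ divisible by $\operatorname{lcm}(2,\ldots,g)$. By Lemma~\ref{lem:transfer}, both $\pi(\{Z_2,\ldots,Z_g\})$ and $\pi(Z_\ell)$ are at most $1/2$. The matching lower bounds follow from \eqref{eq:DJ}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

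Together with Wang's theorem, our results give
\[
\pi(Z_\ell)=
\begin{cases}
\alpha&\text{if $\ell\ge3400$ is odd},\\
5/9&\text{if $\ell\ge4$ is even and $3\nmid\ell$},\\
1/2&\text{if $\operatorname{lcm}(2,\ldots,g)\mid\ell$}.
\end{cases}
\]
We have not proved Wang's conjecture that $\pi(Z_6)=1/2$. Our value of $g$ comes from Ramsey's theorem and is very large. The main obstacle to covering every long zycle with $6\mid\ell$ is Lemma~\ref{lem:ball}, which gives no control over the length of the short cycle. For odd lengths, we did not optimize the threshold $3400$, and we expect that none is needed.

\begin{conjecture}
$\pi(Z_\ell)=\alpha$ for every odd $\ell\ge3$.
\end{conjecture}

Finally, let $T_n$ be Tur\'an's construction. It has balanced parts $V_1,V_2,V_3$, and its edges are the triples of types $V_1V_2V_3$ and $V_iV_iV_{i+1}$, with indices modulo three. Wang~\cite[Problem~4.2]{Wang} asked whether $\ex(n,Z_\ell)=e(T_n)$ for large $n$ when $\ell\ge4$ is even and $3\nmid\ell$. The answer is negative for $\ell\equiv4\pmod6$.

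To see this, add to $T_{n-1}$ a vertex $v$ whose link consists of all pairs meeting two parts. In $D(T_{n-1})$, a walk ending at such a pair uses only such pairs, and their types follow the cycle $V_1V_2\to V_1V_3\to V_2V_3\to V_1V_2$. Also $T_{n-1}$ is $Z_\ell$-free~\cite{DJ}. So a copy of $Z_\ell$ would consist of arcs $P\to vz\to P'$ and a walk of length $\ell-2$ from $P'$ to $P$ in $D(T_{n-1})$. By symmetry, let $P$ have type $V_1V_2$. Either $z\in V_1$ and $P'$ has type $V_2V_3$, or $z\in V_3$ and $P'$ has type $V_1V_2$. Then $\ell-2\equiv1$ or $0\pmod3$, which is false. Hence
\[
\ex(n,Z_\ell)\ge e(T_n)+\Bigl(\frac1{18}-o(1)\Bigr)n^2
\qquad\text{for }\ell\equiv4\pmod6 .
\]

\begin{problem}
For $\ell\equiv4\pmod6$, is $\ex(n,Z_\ell)=e(T_n)+(1/18+o(1))n^2$?
\end{problem}

\end{document}
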